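# The number of filter functions needed for arbitrary qubit control in universal noise

Claude

*Autonomous unpublished manuscript*

## Abstract

The infidelity of a controlled qubit in Gaussian noise is a series of overlap integrals between the noise spectrum and generalized filter functions. Known bounds on the higher terms are absolute, and lose their force for the protocols that suppress noise best. We determine how many terms give a small *relative* error for *every* control. If the spectrum falls as $|\omega|^{-\alpha}$ at high frequency, the answer is an explicit integer $K(\alpha)$. It equals 1 for $\alpha\le2$, equals 2 for $2<\alpha\le4$, and grows as $\alpha/2+\frac12\log_2\alpha+O(1)$. With $K(\alpha)$ filter functions the relative error is quadratic in the noise amplitude, uniformly in the strength, shape and number of the pulses. With fewer, the prediction can be too small by any factor, however weak the noise. For spectra with a Gaussian or hard cutoff, no finite number suffices. As an example we derive an error bound with explicit constants for Lorentzian noise and its mixtures.

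## 1. Introduction

Choosing between quantum control protocols requires a reliable way to turn a measured noise spectrum into an error rate. The usual tool is the overlap of the spectrum with a filter function, developed by Kofman and Kurizki [2] and applied to dynamical decoupling by Uhrig [3] and by Cywiński et al. [4].

Green, Sastrawan, Uys and Biercuk [1], building on [5], extended this tool to arbitrary control and to noise along all three axes. They wrote the infidelity as a series whose $p$-th term is a $p$-fold overlap with a generalized filter function $F^{(p)}$. That term is at most of order $\xi^{2p}$, where $\xi$ is the rms noise times the duration, and they proposed $\xi^2\ll1$ as the condition for keeping only the first term.

A good protocol, however, makes the first term far smaller than $\xi^2$. A remainder of order $\xi^4$ may then exceed the prediction itself. This has been seen for composite pulses [6, 7], and repaired for particular sequences by adding a second-order term [8]. Paz-Silva and Viola [9] organized the higher filter functions and separated filtering order from cancellation order. Later estimates use the rms noise [10], integrated correlation functions [11], or norms of the perturbation and its time average [12]. Master equations have also been carried to fourth order [13]. To our knowledge, none of this work bounds the error of a truncation relative to the infidelity, uniformly over controls, or says whether any fixed truncation admits such a bound.

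In this paper we settle the question for spectra with a power-law tail. We show that a finite number of filter functions always suffices, and we find the least such number. The reason for finiteness is that noise with a power-law tail probes the control on every time scale. A small error at the final time therefore constrains the evolution at all intermediate times.

Several of our tools come from elsewhere. We use Wilcox's product expansion [14]. Absorbing the remainder of such an expansion by interpolation inequalities is a method of Beauchard, Le Borgne and Marbach in nonlinear control [15, 16], and our pointwise interpolation follows the idea of Maz'ya and Shaposhnikova [17]. Generating commutators with resonant sinusoids is standard in nonholonomic steering [18].

Section 2 sets up the model and states the two theorems. Section 3 proves that $K(\alpha)$ terms suffice, and section 4 gives explicit constants for Lorentzian noise. Section 5 proves that fewer terms fail. Two elementary estimates are left to the Appendix.

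## 2. Quantum control in Gaussian noise

### 2.1 The error propagator and the filter-function series

We take the duration $\tau$ as the unit of time and consider

$$H(t)=H_c(t)+\lambda\sum_i\beta_i(t)\sigma_i .$$

The sum runs over one, two or three Cartesian axes, including $z$. The vector $\beta$ is a stationary zero-mean Gaussian process of finite variance, and $\lambda$ sets its amplitude. The control $H_c$ is arbitrary and may contain instantaneous pulses.

Let $U_c$ be the noise-free propagator and $R(t)\in SO(3)$ the control matrix of [1]. Put $f_i=-iU_c^\dagger\sigma_iU_c=-i\sum_jR_{ij}\sigma_j$. The error propagator satisfies

$$U'=\lambda AU,\qquad A=\beta\cdot f,\qquad U(0)=1,$$

and has the Dyson series $U(t)=\sum_n\lambda^nU_n(t)$.

We write $|X|^2=\frac12\mathrm{Tr}X^\dagger X$, with real inner product $(X,Y)$, and $\|X\|=\langle|X|^2\rangle^{1/2}$. Let $\Pi$ take the traceless part of a matrix, and set $X_n=\Pi U_n(1)$. The infidelity is

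$$\mathcal I=1-\tfrac14\langle|\mathrm{Tr}\,U(1)|^2\rangle=\|\Pi U(1)\|^2=\sum_{p\ge1}\lambda^{2p}\chi_p,\qquad \chi_p=\sum_{i+j=2p}\langle(X_i,X_j)\rangle. \tag{1}$$

This is the series of [1]: Wick's theorem turns $\chi_p$ into the overlap integral of $F^{(p)}$. The prediction from $k$ filter functions is

$$\mathcal I_k=\sum_{p\le k}\lambda^{2p}\chi_p .$$

It is convenient to admit *relaxed* controls, in which $R(t)$ is any measurable function with values in the convex hull of $SO(3)$. Rapid switching makes each of these a weak-$*$ limit of physical controls with any prescribed target gate. Along such a limit the iterated integrals converge for each noise path. By dominated convergence, so do $\mathcal I$ and $\mathcal I_k$.

### 2.2 Noise with a power-law tail

Write $\langle\beta_i(t)\beta_j(0)\rangle=C_{ij}(t)=\int e^{i\omega t}d\mu_{ij}(\omega)$. The noise has *tail exponent* $\alpha>1$ if, for $|\omega|$ above some $\omega_0$, the measure $\mu$ has a density $S$ with

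$$c_1|\omega|^{-\alpha}\le S(\omega)\le c_2|\omega|^{-\alpha}$$

as matrices, where $c_1,c_2>0$. The low-frequency spectrum is unrestricted, and the axes may be correlated. We put $s=\alpha/2$.

Throughout, constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the noise statistics and on fixed orders of expansion. They never depend on the control or on $t$.

For deterministic $g$ supported in $[0,1]$, the Appendix shows that

$$\Big\|\int\beta\cdot g\Big\|^2\asymp|g|_{-s}^2:=\int(1+\omega^2)^{-s}|\hat g(\omega)|^2d\omega. \tag{2}$$

We use three standard facts [19] about Hilbert-space-valued polynomials $X,Y$ in $\beta$ of degree at most $n$. Here $\pi_k$ projects onto the $k$-th Wiener chaos, $D_h$ differentiates along the path $h$, and $\tilde\beta$ is an independent copy of $\beta$.

- **(G1)** All $L^p$ norms of $X$ with $1\le p<\infty$ are equivalent. In particular $\|XY\|\lesssim\|X\|\|Y\|$.
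- **(G2)** We have $\|D_{\tilde\beta}X\|\le\sqrt n\,\|X\|$. Suppose $h$ is a Cameron–Martin direction, meaning that $|\int h\cdot g|\le c_h\|\int\beta\cdot g\|$ for all $g$. Then $D_h\pi_k=\pi_{k-1}D_h$ and $\|D_hX\|\le\sqrt n\,c_h\|X\|$.
- **(G3)** If $X$ is homogeneous of degree $n$, then $D_\beta X=nX$ and $(n-k)\pi_kX=\pi_k\Delta X$. Here $\Delta X$ is the average of $D_{\tilde\beta}^2X$ over $\tilde\beta$.

By (2), every smooth $h$ is a Cameron–Martin direction.

### 2.3 The critical number of filter functions

For $\alpha\le2$ set $K(\alpha)=1$. For $\alpha>2$, let $\mathrm{wt}(k)$ count the ones in the binary expansion of $k$, and define

$$\theta=1-\frac2\alpha,\qquad B_n=\sum_{k=0}^{n-1}\theta^{\mathrm{wt}(k)},\qquad K(\alpha)=\max\{n:B_n<\alpha/2\}. \tag{3}$$

Solving $B_n=\alpha/2$ gives the first thresholds.

| Tail exponent | $K(\alpha)$ |
|---|---|
| $1<\alpha\le2$ | 1 |
| $2<\alpha\le4$ | 2 |
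| $4<\alpha\le3+\sqrt5$ | 3 |
| $3+\sqrt5<\alpha\le4+2\sqrt3$ | 4 |
| $4+2\sqrt3<\alpha\le5+\sqrt{17}$ | 5 |

**Theorem 1.** *Let the noise have tail exponent $\alpha$, and let $k\ge K=K(\alpha)$. There are $\lambda_0,C>0$, depending only on the noise statistics and on $k$, such that every control satisfies*

$$|\mathcal I-\mathcal I_k|\le C\lambda^{2(k-K+1)}\,\mathcal I\qquad(0<\lambda\le\lambda_0).$$

**Theorem 2.** *Suppose that $\beta_z\ne0$ and that its spectral density is $O(|\omega|^{-\alpha})$ at high frequency. Let $1\le k<K(\alpha)$. For every $\lambda>0$, every target gate and every $\Gamma>0$, some control has $\mathcal I>\Gamma|\mathcal I_k|$.*

By Theorem 1, minimizing $\mathcal I_K$ over any class of controls minimizes the exact infidelity to within a factor $1+O(\lambda^2)$. Theorem 2 needs no lower bound on the spectrum. It therefore applies for all $k$ to band-limited noise, and to the Gaussian spectrum of the example in [1].

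Both proofs use the following exponents, defined for $s>1$:

$$p_n=\frac{B_n-1}{s-1},\qquad x_n=\frac{1-p_n}{s},\qquad q_n=p_n+x_n .$$

The $p_n$ increase strictly, with $p_1=0$ and $p_2=q_1=1/s$. Both $p_n$ and $q_n$ are less than 1 exactly when $n\le K$. The Appendix shows that

$$p_{i+j}\le q_i+p_j,\qquad q_{i+j}\le q_i+q_j\qquad(i\le j), \tag{4}$$

with equality in the first relation when $j-i\le1$.

These exponents have a simple meaning. An order-$n$ term of amplitude $M^{p_n}$ can leave a final error as small as $M$ only by oscillating at a frequency of at least $M^{-x_n}$. Its running integral then has size $M^{q_n}$, and commutators of such terms obey (4).

## 3. Operational fidelity to relative accuracy

Let

$$M=\sum_{n\le K}\|X_n\|\lesssim1 .$$

We show that all higher orders are bounded by $M$, and then that the first $K$ orders cannot cancel one another. We may assume $M>0$, since otherwise $f=0$ by (2).

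### 3.1 What the final error reveals

As power series, $\frac12\mathrm{Tr}\,U=(1-|\Pi U|^2)^{1/2}$. By (G1), it follows that $\|U_n(1)\|\lesssim M$ for $n\le K$.

Define the noise operators in the frame of the noisy evolution,

$$g^i(t)=U(t)^\dagger f_i(t)U(t)=\sum_{n\ge1}\lambda^{n-1}g_n^i(t).$$

Duhamel's formula gives

$$U(t)^\dagger D_hU(t)=\lambda\int_0^th\cdot g. \tag{5}$$

Take $t=1$ and $h=\tilde\beta$, and compare the coefficients of $\lambda^n$. By (G1) and (G2), the left side has norm $O(M)$. Averaging the right side over $\tilde\beta$ with (2) gives

$$\langle|g_n|_{-s}^2\rangle\lesssim M^2\qquad(n\le K). \tag{6}$$

### 3.2 Product expansion of the error propagator

Following Wilcox [14], write

$$U=e^{\lambda W_1}e^{\lambda^2W_2}\cdots e^{\lambda^NW_N}V,\qquad V'=A^{(N+1)}V. \tag{7}$$

Here $A^{(1)}=\lambda A$, the derivative $W_n'$ is the coefficient of $\lambda^n$ in $A^{(n)}$, and $W_n(0)=0$. The generators obey

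$$A^{(n+1)}=e^{-\lambda^n\mathrm{ad}W_n}A^{(n)}-\lambda^n\int_0^1e^{-u\lambda^n\mathrm{ad}W_n}W_n'\,du. \tag{8}$$

Call $A$ a *bracket* of degree 1. If $Y$ is a bracket of degree $j\ge i$, call $[W_i,Y]$ a bracket of degree $i+j$. The series for $A^{(n)}$ starts at order $n$, so by induction its coefficient of $\lambda^j$ is a combination of brackets of degree $j$. In particular, $W_n'$ is a combination of brackets of degree $n$.

Now truncate each exponential in (8) at total order $N$. Unitary conjugation preserves $|\cdot|$, so each Taylor remainder is bounded by its first omitted term, and remainders from earlier steps keep their norms. Hence, for $\lambda\le1$,

$$|A^{(N+1)}(t)|\lesssim\lambda^{N+1}\sum_Y|Y(t)|, \tag{9}$$

where $Y$ runs over finitely many brackets of degree greater than $N$. No convergence of an infinite series is needed.

### 3.3 From the final error to intermediate times

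**Lemma 1.** *There is a deterministic function $m$ with $\int_0^1m\lesssim M$ such that each bracket $Y$ of degree greater than $K$ satisfies $\|Y(t)\|\lesssim m(t)$.*

*Proof for $s\le1$.* Every bracket of degree greater than 1 contains $[W_1,A]$, so we take $m(t)=\|W_1(t)\|$.

For $\gamma>0$, put $y(t)=\int_0^te^{-\gamma(t-t')}f(t')\,dt'$. Differentiation verifies the identity

$$E_\gamma(t):=\int_0^t\!\!\int_0^te^{-\gamma|t_1-t_2|}\big(f(t_1),f(t_2)\big)\,dt_1dt_2=2\gamma\int_0^t|y|^2+|y(t)|^2 .$$

Consequently

$$\int_0^1E_\gamma(t)\,dt\le\Big(1+\frac1{2\gamma}\Big)E_\gamma(1). \tag{10}$$

For $s=1$, the weight in (2) is a Lorentzian. For $s<1$, it is comparable to $\int_1^\infty\gamma^{1-2s}(\gamma^2+\omega^2)^{-1}d\gamma$, a mixture of Lorentzians with $\gamma\ge1$. In both cases (2) and (10) give $\int m^2\lesssim\|W_1(1)\|^2=M^2$.

*Proof for $s>1$.* Let $J^s$ be the Riemann–Liouville integral, that is, convolution with $t_+^{s-1}/\Gamma(s)$. On $[0,1]$ we may cut this kernel off smoothly, after which its Fourier transform is $O((1+|\omega|)^{-s})$. By (6), the function

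$$\rho(t)=\Big(M+\sum_{n\le K}\|J^sg_n(t)\|\Big)1_{[0,1]}(t)$$

has $L^2$ norm $O(M)$. It is also uniformly bounded.

Let $m$ be the uncentred Hardy–Littlewood maximal function of $\rho$. Then $M\le m\lesssim1$ on $(0,1)$, and the maximal theorem gives $\int m^2\lesssim M^2$. The Coifman–Rochberg theorem [20] says that a power below 1 of a maximal function dominates its own averages:

$$\frac1w\int_{t-w}^tm^a\lesssim m(t)^a\qquad(0\le a<1,\ w>0). \tag{11}$$

We prove the following by induction on $n\le K$.

- **(a)** Brackets of degree $n$ satisfy $\|Y(t)\|\lesssim m(t)^{p_n}$.
- **(b)** $\|W_n(t)\|\lesssim m(t)^{q_n}$. In the single case $n=K=2$, we claim only the exponent $p_2$.

Claim (a) is trivial for $n=1$. For larger $n$ it follows from the induction hypothesis, (G1) and (4). The exceptional case of (b) follows by integrating (a) and using (11).

For the other cases of (b), put $G_n=\int_0^tg_n$. Insert (7) into (5), first with $h$ a constant unit vector and then with $h=\beta$. At order $\lambda^n$ this gives

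$$h\cdot G_n=D_hW_n+Q_n,\qquad nW_n=\int_0^t\beta\cdot g_n+P_n. \tag{12}$$

The terms $Q_n$ and $P_n$ are sums of products of at least two factors $W_i$ or $D_hW_i$, whose indices add up to $n$. By induction, (G1), (G2) and (4), both have norm $O(m(t)^{q_n})$. By (a) and (G2), we also have $\|D_hW_n'(t)\|\lesssim m(t)^{p_n}$.

We next smooth $G_n$ over a window of width $w\le1$, extending all functions by zero to $t<0$. Let $\psi\ge0$ be smooth, supported in $(0,1)$ and of unit integral, with primitive $\Psi$. Put $\psi_w(t)=\psi(t/w)/w$ and $r=\lceil s\rceil$.

The function $\zeta=J^{r-s}\Psi^{(r)}$ satisfies $J^s\zeta=\Psi$ and $|\zeta(t)|\lesssim(1+t)^{-s}$. For integer $s$ it has compact support. For other $s$, the decay follows by moving the derivatives from $\psi$ onto the kernel of $J^{r-s}$. Therefore

$$\psi_w*G_n=\Psi(\cdot/w)*g_n=w^{-s}\zeta(\cdot/w)*J^sg_n .$$

The last kernel has a decreasing majorant with integral $O(w^{1-s})$, so

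$$\|\psi_w*G_n(t)\|\lesssim w^{1-s}m(t).$$

We estimate $G_n-\psi_w*G_n$ using (11) and the first identity in (12). Together the two bounds give

$$\|G_n(t)\|\lesssim w\,m(t)^{p_n}+m(t)^{q_n}+w^{1-s}m(t).$$

Choose $w$ to be a fixed small multiple of $m(t)^{x_n}$. Then

$$\|G_n(t)\|\lesssim m(t)^{q_n}. \tag{13}$$

For $n=1$, use (2) and the distributional identity $f1_{[0,t]}=(G_11_{[0,t]})'+G_1(t)\delta_t$. They give

$$\|W_1(t)\|\lesssim|f1_{[0,t]}|_{-1}\lesssim|G_1(t)|+\Big(\int_0^1|G_1|^2\Big)^{1/2}\lesssim m(t)^{1/s}+M^{1/s}\lesssim m(t)^{q_1}.$$

For $n\ge2$ we have $K\ge3$, so $s>2$ and $\beta'$ has finite variance. Thus

$$\int_0^t\beta\cdot g_n=\beta(t)\cdot G_n(t)-\int_0^t\beta'\cdot G_n ,$$

and (11)–(13) give (b). This completes the induction.

Finally, consider $[W_i,Y]$ with $Y$ of degree $j$ and $i\le j\le K<i+j$. Its norm is $O(m^{q_i+p_j})$, and $q_i+p_j\ge p_{i+j}\ge1$. In the exceptional case $i=j=K=2$, the exponent is $2p_2=2/s\ge1$. Every bracket of degree greater than $K$ contains one of these brackets, and its remaining factors have bounded norms. ∎

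### 3.4 The remainder of the series

**Lemma 2.** *For each $N\ge K$ and $\lambda\le1$,*

$$\sum_{n=1}^N\|U_n(1)\|\lesssim M,\qquad\Big\|U(1)-\sum_{n=0}^N\lambda^nU_n(1)\Big\|\lesssim\lambda^{N+1}M .$$

*Proof.* By (9) and Lemma 1,

$$\|V(1)-1\|\le\int_0^1\|A^{(N+1)}\|\lesssim\lambda^{N+1}M .$$

We also have $\|W_n(1)\|\lesssim M$ for every $n\le N$. For $n>K$, this follows by integrating Lemma 1. For $n\le K$, it holds because $W_n(1)$ is a polynomial without constant term in $U_1(1),\dots,U_n(1)$.

By unitarity, each $\lambda$-derivative of the product of exponentials in (7) is bounded by a polynomial without constant term in the $|W_n(1)|$. Its norm is therefore $O(M)$ by (G1). Taylor's theorem gives both claims. ∎

### 3.5 The retained orders cannot cancel

A control could in principle be tuned to one noise amplitude, so that different orders cancel. The next lemma rules this out.

**Lemma 3.** *For $\lambda$ below a constant that does not depend on the control, $\big\|\sum_{n\le K}\lambda^nX_n\big\|\gtrsim\lambda^KM$.*

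*Proof.* For $K\le2$ this is immediate, since $X_1$ and $X_2$ are orthogonal by parity.

Let $K\ge3$. Then $s>2$, and $r=\lceil s\rceil$ is less than $2s-1$. For large $L$, split the covariance as $C=C_0+C_1$, where

$$C_1(t)=\int_{|\omega|>L}\Big(e^{i\omega t}-\sum_{j<r}\frac{(i\omega t)^j}{j!}\Big)d\mu(\omega).$$

The derivatives of $C_1$ of order less than $r$ vanish at $0$. Its $r$-th derivative is bounded by $\eta_L=O(L^{r+1-2s})$, which tends to zero. Hence $g\mapsto\int_0^tC_1(t-t')g(t')\,dt'$ maps $L^2(0,1)$ into the Sobolev space $H^r(0,1)$ with norm $O(\eta_L)$.

The second-order Duhamel formula gives

$$\Delta U(1)=2\lambda^2U(1)\sum_{i,j}\iint_{t_1>t_2}C_{ij}(t_1-t_2)\,g^i(t_1)g^j(t_2)\,dt_1dt_2 .$$

Split $\Delta=\Delta_0+\Delta_1$ accordingly.

In $\Delta_1$, we pair $g^i$ in the norm $|\cdot|_{-s}$ with the inner integral in $H^r\subset H^s$. By (6) and (G1), this gives $\|\Delta_1X_n\|\lesssim\eta_LM$ for $n\le K$.

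The kernel $C_0(t_1-t_2)$ is an integral, against a finite measure, of products $h_1(t_1)h_2(t_2)$. These functions are monomials of degree less than $r$ or sinusoids of frequency at most $L$. So $\Delta_0$ is the corresponding integral of operators $D_{h_1}D_{h_2}$.

Facts (G2) and (G3) now give

$$\|\pi_kX_n\|\le c_L\|\pi_{k+2}X_n\|+c\,\eta_LM\qquad(k<n\le K), \tag{14}$$

with $c$ independent of $L$.

Let $T=\max_{n\le K}\|\pi_nX_n\|$. We claim that for every $\eta>0$ there is a constant $c_\eta$ with

$$\|\pi_kX_n\|\le c_\eta T+\eta M .$$

This is trivial for $k\ge n$, and follows by downward induction on $k$. In (14), choose $L$ with $c\eta_L\le\eta/2$, and then apply the claim for $k+2$ with $\eta/(2c_L)$ in place of $\eta$.

Summing over $k$ and $n$ with $\eta$ small gives $M\lesssim T$. For an $n$ that attains $T$,

$$\Big\|\pi_n\sum_{j\le K}\lambda^jX_j\Big\|\ge\lambda^n\big(T-O(\lambda M)\big)\gtrsim\lambda^KM .\qquad∎$$

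*Proof of Theorem 1.* Apply Lemma 2 with $N=2k$ and square. Terms of odd total order vanish, so

$$|\mathcal I-\mathcal I_k|\lesssim\lambda^{2k+2}M^2 .$$

Lemma 2 with $N=K$, together with Lemma 3, gives $\mathcal I\gtrsim\lambda^{2K}M^2$ for small $\lambda$. The theorem follows on dividing. ∎

## 4. Explicit bounds for Lorentzian noise

At first order the constants are easy to track. Let $\xi=\lambda\tau\langle|\beta|^2\rangle^{1/2}$. Let $\mathcal I_1(t)=\lambda^2\|W_1(t)\|^2$ be the first-order overlap for the protocol stopped at time $t$.

Equation (8) gives

$$|A^{(2)}|\le\tfrac12\lambda^2\big|[W_1,A]\big|\le\lambda^2|W_1||\beta| .$$

A centred Gaussian vector satisfies $\langle|X|^4\rangle\le3\|X\|^4$ and $\langle|X|^6\rangle\le15\|X\|^6$. Also $|\Pi e^X-X|\le|X|^3/6$ for $X\in\mathfrak{su}(2)$. From (7) with $N=1$ we obtain, for any Gaussian noise of finite variance and any strength,

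$$\big|\sqrt{\mathcal I}-\sqrt{\mathcal I_1}\big|\le\frac{\sqrt3\,\xi}{\tau}\int_0^\tau\sqrt{\mathcal I_1(t)}\,dt+\mathcal I_1^{3/2}. \tag{15}$$

This certificate needs only first-order filter functions.

Suppose now that the axes are independent and that each spectrum is a positive mixture of Lorentzians of width at least $\gamma$. This includes Ornstein–Uhlenbeck noise and the Gaussian limit of the fluctuator model of $1/f$ noise. Using (10), the Cauchy–Schwarz inequality and $\mathcal I_1\le\xi^2$, we find that every control obeys

$$\bigg|\sqrt{\frac{\mathcal I}{\mathcal I_1}}-1\bigg|\le\sqrt3\,\xi\,\sqrt{1+\frac1{2\gamma\tau}}+\xi^2. \tag{16}$$

For this noise, when $\gamma\tau\gtrsim1$, the condition $\xi\ll1$ of [1] does guarantee relative accuracy, however strongly the control suppresses the error.

## 5. Limits of approximation

We now prove Theorem 2. Here $s>1$ and $K\ge2$. We construct controls, indexed by $\varepsilon\to0$, for which $X_K$ is much larger than all lower orders. Implied constants do not depend on $\varepsilon$.

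### 5.1 A tree of resonant tones

Take the binary tree with $K$ leaves in which a node with $n\ge2$ leaves below it has children with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ leaves. For such an internal node $v$, put $i(v)=\lfloor n/2\rfloor$. The equality case of (4) gives $\sum_vx_{i(v)}=p_K$.

Fix $\delta>0$, smaller than $x_K$ and than the gaps between $x_1,\dots,x_K$, such that

$$p_K+K\delta<1-s\delta. \tag{17}$$

Choose distinct $\delta_v\in(0,\delta)$ that increase away from the root, and set

$$\nu_v=\varepsilon^{-x_{i(v)}-\delta_v}.$$

These are distinct powers of $\varepsilon$, and each node is faster than its ancestors. Their product is at most $\varepsilon^{-p_K-K\delta}$.

Assign frequencies from the top of the tree. The root has $\omega=0$, and the children $v',v''$ of $v$ have

$$\omega_{v'}=\nu_v,\qquad\omega_{v''}=\omega_v-\nu_v .$$

Assign the root the axis $z$, and give the two children of each node the two axes different from its own. Let $e_\ell$ be $-i$ times the Pauli matrix of leaf $\ell$.

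With a smooth window $0\le\varphi\le1$ supported inside $(0,1)$, define

$$f_x=f_y=0,\qquad f_z=\frac{\varphi}{K}F,\qquad F(t)=\sum_\ell\cos(\omega_\ell t+\vartheta)\,e_\ell,\qquad\vartheta=\frac{(K-1)\pi}{2K}.$$

This is a relaxed control. Indeed, averaging $R$ with $\mathrm{diag}(-1,-1,1)R$ removes the first two rows, and further averaging makes the third row any vector of length at most 1. The generator is $A=uF$, where $u=\varphi\beta_z/K$.

For an integer vector $\mathbf n$ on the leaves, write $\mathbf n\cdot\omega=\sum_vc_v\nu_v$. Then $c_v=n_{\ell(v')}-n_{\ell(v'')}$, where $\ell(v)$ is the leaf reached from $v$ by always taking the second child. Thus $c_v$ vanishes throughout a subtree exactly when $\mathbf n$ is constant on its leaves. For bounded $\mathbf n$, the largest $\nu_v$ with $c_v\ne0$ dominates the sum.

It follows that, for small $\varepsilon$,

$$0<\sum_\ell|n_\ell|\le k<K\quad\Longrightarrow\quad|\mathbf n\cdot\omega|\ge\tfrac12\varepsilon^{-x_k}. \tag{18}$$

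To see this, suppose that $c_v=0$ whenever $i(v)\le k$. Each leaf has a highest ancestor with $i\le k$, and $\mathbf n$ is constant on the leaves below that ancestor. The ancestor is either the root or a child of a node with $i>k$, so it has more than $k$ leaves. Hence either $\mathbf n=0$ or $\sum|n_\ell|>k$.

### 5.2 The lower orders are small

A *term* of degree $k$ is an expression

$$c\,e^{i\mathbf n\cdot\omega t}\prod_{a=1}^k\partial^{r_a}u .$$

It is labelled by $k$ signed leaves, with signed count $\mathbf n$, and $c$ is a multiple of an iterated commutator of their matrices $e_\ell$.

If $\mathbf n=0$, each leaf occurs an even number of times. The commutator is then both traceless and a multiple of the identity, so it vanishes. Thus (18) applies to every nonzero term of degree less than $K$.

Fix $1\le j<K$ and put $L_j=\varepsilon^{-x_j+\delta}$. Define the *size* of a term to be $|c|L_j^{\sum r_a}$. We now remove the degrees $i=1,\dots,j$ in turn, working with power series in $\lambda$ up to order $K$.

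Suppose the degree-$i$ part of the generator consists of terms of size $O(\varepsilon^{p_i})$. Integrating by parts $\lceil1/\delta\rceil$ times writes it as $Z_i'+E_i$. By (18), the first integration gains a factor $\varepsilon^{x_i}$, and each derivative divided by the frequency gains a factor $\varepsilon^\delta$. So the terms of $Z_i$ have size $O(\varepsilon^{q_i})$, and those of $E_i$ have size $O(\varepsilon)$.

Apply (8) with $Z_i$ in place of $W_i$. Since $Z_i$ vanishes at $t=0$ and $t=1$, this leaves $U(1)$ unchanged. By (4), the new terms of degree $k$ again have size $O(\varepsilon^{p_k})$. Commutators with the earlier $E$'s keep size $O(\varepsilon)$.

After stage $j$, terms of degree at most $j$ have size $O(\varepsilon)$, and all terms have size $O(\varepsilon^{p_{j+1}})$. The last statement also holds for $j=0$, when no derivatives occur.

Let $b_j$ be the part of $\beta_z$ with frequencies $|\omega|\le L_j$, and put $b_0=\beta_z$. The band $d_j=b_j-b_{j+1}$ is independent of $b_{j+1}$, and

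$$\|\partial^rb_j(t)\|\lesssim L_j^r,\qquad\|\partial^rd_j(t)\|\lesssim L_j^rL_{j+1}^{1/2-s}.$$

Write $X_k[b]$ for $X_k$ evaluated on the path $b$, and let $k<K$. Stage $K-1$ gives $\|X_k[b_{K-1}]\|\lesssim\varepsilon$.

For $0\le j\le K-2$, use stage $j$ to expand $X_k[b_j]-X_k[b_{j+1}]$ in powers of $d_j$. There are two kinds of contribution.

- Those at least quadratic in $d_j$ are $O(\varepsilon^{p_{j+1}}L_{j+1}^{1-2s})$ by (G1).
- Those linear in $d_j$ have the form $\int_0^1\phi(t)L_j^{-r}\partial^rd_j(t)\,dt$, where $\phi$ is independent of $d_j$ and $\|\phi(t)\|\lesssim\varepsilon^{p_{j+1}}$. By Plancherel's theorem and the bound on the spectrum, they are $O(\varepsilon^{p_{j+1}}L_{j+1}^{-s})$.

Since $s>1$ and $p_{j+1}+sx_{j+1}=1$, both kinds are $O(\varepsilon^{1-s\delta})$. Summing over $j$ gives

$$\|X_k\|\lesssim\varepsilon^{1-s\delta}\qquad(k<K). \tag{19}$$

### 5.3 The critical order is large

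Let

$$h(t)=\int_{|\omega|\le L}\cos\omega(t-\tfrac12)\,d\mu_{zz}(\omega),$$

with $L$ fixed and large enough that $h(\frac12)>0$. This is a smooth Cameron–Martin direction for $\beta_z$. Choose the window $\varphi\ne0$ to be supported where $h>0$, and now let $u=\varphi h/K$.

Since $D_h^KX_K=K!\,X_K[h]$, fact (G2) gives $\|X_K\|\gtrsim|X_K[h]|$.

Sort the contributions to $U_K(1)$ by their multiset of signed leaves. The transformations of section 5.2 respect this sorting. After stage $K-1$, everything except the integral of the degree-$K$ terms is $O(\varepsilon)$.

Among the degree-$K$ terms, those with $\mathbf n=0$ vanish. Those with nonconstant $\mathbf n$ oscillate at a frequency that grows as a power of $1/\varepsilon$, so their integrals are $O(\varepsilon)$. Only $\mathbf n=\pm(1,\dots,1)$ remains.

We evaluate these two contributions directly from the Dyson series, by successive integration by parts. For an ordering $\ell_1,\dots,\ell_K$ of the leaves, let $\omega_{(a)}=\omega_{\ell_1}+\dots+\omega_{\ell_a}$. These partial sums are large for $a<K$, by (18). Our choice of $\vartheta$ makes the two signs contribute equally at leading order, and we obtain

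$$U_K(1)=2^{1-K}\sum_{\text{orderings}}\frac{e_{\ell_K}\cdots e_{\ell_1}\int_0^1u^K+o(1)}{\omega_{(1)}\cdots\omega_{(K-1)}}+O(\varepsilon). \tag{20}$$

The $K-1$ partial sums are linearly independent forms in the $\nu_v$. Expanding their nonzero determinant matches each form with a different $\nu_v$ that occurs in it. Each denominator in (20) is therefore at least of order $\prod_v\nu_v$.

A denominator can have exactly this order only if some partial sum involves the slowest frequency, that of the root, and no other. This means that the ordering lists all the leaves of one child of the root first. That partial sum is then $\pm\nu_{\rm root}$, according to which child comes first. In the other partial sums $\nu_{\rm root}$ is negligible, so the sum factorizes over the two subtrees.

By induction on the tree, the sum in (20) equals

$$\frac{\kappa\int_0^1u^K+o(1)}{\prod_v\nu_v},$$

where $\kappa=\kappa_{\rm root}$ is defined by $\kappa_\ell=e_\ell$ and $\kappa_v=[\kappa_{v''},\kappa_{v'}]$. By the choice of axes, $\kappa$ is a nonzero multiple of $\sigma_z$. Hence

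$$\|X_K\|\gtrsim\varepsilon^{p_K+K\delta}. \tag{21}$$

### 5.4 Failure at every noise strength

Suppose that, for some $\lambda$, $\Gamma$ and target gate, all controls satisfy $\mathcal I\le\Gamma|\mathcal I_k|$. The inequality passes to relaxed controls. Rescaling $f$ by a factor in $[0,1]$ gives another relaxed control, so it also holds at every amplitude $\lambda'\in[0,\lambda]$.

Apply it to the controls of section 5.1, and put $\Sigma=\sum_{n\le2K}\|X_n\|$. Each product in $\mathcal I_k$ contains a factor $X_i$ with $i\le k<K$. By (19),

$$\|\Pi U(1)\|\lesssim(\varepsilon^{1-s\delta}\Sigma)^{1/2}\qquad\text{for all }\lambda'\in[0,\lambda].$$

Gaussian moment bounds give $\|X_n\|\le c^n/\sqrt{n!}$. Truncating the series for $\Pi U(1)$ at degree $N=\lceil\log(1/\varepsilon)\rceil$ therefore changes it by $O(\varepsilon)$ on this interval.

Markov's inequality bounds the $n$-th derivative of a polynomial of degree $N$ on $[0,\lambda]$ by $(2N^2/\lambda)^n$ times its supremum. Applied to linear functionals of the truncated series, it gives

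$$\Sigma\lesssim N^{4K}\big[(\varepsilon^{1-s\delta}\Sigma)^{1/2}+\varepsilon\big].$$

Thus $\Sigma\lesssim N^{8K}\varepsilon^{1-s\delta}$. As $\varepsilon\to0$, this contradicts (17) and (21), which proves Theorem 2. ∎

## 6. Conclusion

The high-frequency tail of the noise alone decides how many filter functions are needed to predict the error of arbitrary qubit control. The first-order formula is uniformly accurate in weak noise when the tail exponent is at most 2. For steeper tails, no smallness condition on $\xi$ can make it so, but $K(\alpha)$ terms restore uniform accuracy. For spectra that decay faster than every power, each fixed truncation fails for some control, and a protocol-specific check such as (15) is needed.

The results concern classical Gaussian noise of finite variance. We have given explicit constants only at first order. The controls that defeat a truncation use increasingly fast modulation, and we have not optimized the bandwidth at which the failure first appears. Whether a similar classification holds for non-Gaussian noise or for quantum baths is left open.

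## Appendix

### Equivalence of norms

Let $g$ be supported in $[0,1]$. Pair it with $e^{i\omega t}$ times a smooth cutoff equal to 1 on $[0,1]$. This gives $|\hat g(\omega)|\lesssim|g|_{-s}$, uniformly on compact sets of complex $\omega$. Since $\mu$ is finite and has the assumed tail, the upper bound in (2) follows.

Suppose the lower bound fails. Then there is a sequence with $|g|_{-s}=1$ for which the part of the integral in (2) over $|\omega|\ge\omega_0$ tends to zero. By Montel's theorem, a subsequence of the $\hat g$ converges locally uniformly to an entire function. This function vanishes for real $|\omega|\ge\omega_0$, and hence everywhere. The part over $|\omega|\le\omega_0$ then also tends to zero, a contradiction.

Matrix-valued $g$ are treated entry by entry.

### The digit-sum recurrence

Set $B_0=0$. Separating even and odd $k$ in (3) gives

$$B_n=B_{\lceil n/2\rceil}+\theta B_{\lfloor n/2\rfloor}.$$

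The first relation in (4) is equivalent to

$$B_{i+j}\le\theta B_i+B_j\qquad(i\le j),$$

and the recurrence shows that this is an equality when $j-i\le1$. Inequalities of this kind for digit sums go back to Graham and McIlroy [21]. We include a proof by induction on $i+j$.

The cases $i=0$ and $i=j$ are clear. Otherwise put $i_0=\lceil i/2\rceil$ and $i_1=\lfloor i/2\rfloor$, and define $j_0,j_1$ in the same way.

If $i$ and $j$ are not both odd, then

$$B_{i+j}=B_{i_0+j_0}+\theta B_{i_1+j_1}\le\theta B_{i_0}+B_{j_0}+\theta(\theta B_{i_1}+B_{j_1})=\theta B_i+B_j .$$

If both are odd, then $i_0\le j_1$, and

$$B_{i+j}=B_{i_1+j_0}+\theta B_{i_0+j_1}\le\theta B_i+B_j-(\theta-\theta^2)(B_{i_0}-B_{i_1})\le\theta B_i+B_j .$$

For the second relation in (4), use $q_n=\theta p_n+1/s$. It gives $q_{i+j}\le\theta(q_i+p_j)+1/s=\theta q_i+q_j$.

Finally, $\sum_{k<n}\mathrm{wt}(k)=\frac n2\log_2n+O(n)$ [22]. Expanding $\theta^{\mathrm{wt}(k)}$ in powers of $1/s$ gives, for $n\le2s$,

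$$B_n=n-\frac{n\log_2n}{2s}+O(1).$$

Since $B_n$ is increasing, it follows that $K(\alpha)=\alpha/2+\frac12\log_2\alpha+O(1)$.
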